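# Core Outcomes in Combinatorial Exchanges with Budget Constraints: A Short Proof of $\Sigma_2^p$-Hardness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Combinatorial exchanges allow participants to trade packages of indivisible items, and their buyers often have limited funds. Bichler and Waldherr showed that finding a core outcome of maximum welfare in such a market is $\Sigma_2^p$-hard. We give a short proof of this theorem. It takes the textbook reduction from satisfiability to set packing and adds one package for each existential variable. The resulting market has a single seller, one budget common to all buyers, and at most two bids per buyer. Stability therefore comes down to comparing two revenues. The same construction shows that the maximum welfare in the core is hard to approximate, even when the core is known to be non-empty.

## 1. Introduction

Markets for fishing rights, airport slots and electricity must handle participants who value items in packages. The operator of such a market wants an allocation with high welfare. The operator also wants payments at which no group of participants would rather leave and trade on its own. Outcomes with this second property form the *core*.

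### 1.1. Budget Constraints

A buyer may value a package far above what he can pay for it. Welfare depends on his value, whereas his ability to attract a seller depends on his budget. Maximizing welfare over the core then involves two levels of search: one for an outcome, and one over the coalitions that might block it. Bichler and Waldherr (2018, Theorem 2) proved that this problem is $\Sigma_2^p$-hard. Our aim is a proof that is easy to check and that shows where the two levels come from.

### 1.2. Related Literature

The core of package markets without budgets was studied by Bikhchandani and Ostroy (2002). The hardness theorem for markets with budgets is due to Bichler and Waldherr (2018) and was published in Bichler and Waldherr (2022). Our comparisons and section numbers refer to the 2018 preprint. Batziou et al. (2022) proved NP-hardness for buyers with unit demand. Grosz and Vanoli (2026) study stability in package markets with side payments. We know of no other proof of the $\Sigma_2^p$-hardness theorem.

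Several of our ingredients are borrowed. From Bichler and Waldherr we keep the source problem QSAT$_2$, the use of buyers with high values and low budgets, and packages that cross like the rows and columns of a matrix. The passage from satisfiability through cliques to set packing is due to Karp (1972). Lehmann et al. (2002) use the same encoding of conflicts by items for auctions. Kawase and Iwasaki (2019), in hardness proofs for stable matching, keep an agent out of blocking coalitions by giving him his first choice, and we do the same. More generally, Grüne and Wulf (2023) show how NP-hardness reductions lift to $\Sigma_2^p$-hardness of interdiction problems. Our reduction follows that pattern but does not use their results.

### 1.3. Contributions

For a formula with $n$ existential variables and $L$ terms, the original reduction uses $n+L+2$ sellers, five families of buyers, four scales of money and five lemmas. Much of that machinery drives up prices and controls how buyers divide their budgets among sellers.

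We observe that one seller suffices, so no such division takes place. Every blocking coalition must contain this seller and raise his revenue. We arrange that this is possible only by satisfying every clause of a formula. No auxiliary bidders are needed and no equilibrium prices have to be derived.

The whole hardness proof is in Appendices A.3 and A.4, and the only result it cites is the completeness of QSAT$_2$. It also gives a stronger statement than the original, since it applies to single-seller auctions and rules out approximation.

## 2. Model and Preliminaries

We use the model of Bichler and Waldherr (2018, Section 3.2). There are buyers $I$, sellers $J$ and indivisible items $K$, each item owned by one seller. Buyer $i$ has a budget $B_i\ge 0$ and a list of XOR bids, each consisting of a non-empty package and a non-negative value. His value $v_i(S)$ for $S\subseteq K$ is the largest value of a listed package contained in $S$, or zero if there is none. Seller $j$ has reservation prices $v_j(Z)\ge 0$, computable in polynomial time, with $v_j(\emptyset)=0$. All data are rational.

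An *outcome for a coalition* $C\subseteq I\cup J$ consists of an allocation and payments. Each seller $j\in C$ supplies a set $Z_j$ of his items, and the buyers $i\in C$ receive pairwise disjoint sets $S_i$ of supplied items. The payments satisfy

$$
0\le p_i\le \min\{B_i,v_i(S_i)\},\qquad p_j\ge v_j(Z_j),\qquad \sum_{i\in C\cap I}p_i=\sum_{j\in C\cap J}p_j. \tag{1}
$$

The payoffs are $\pi_i=v_i(S_i)-p_i\ge0$ and $\pi_j=p_j-v_j(Z_j)\ge 0$. Their sum is the *welfare*, which depends only on the allocation.

Shrinking $S_i$ to the best listed package inside it, or to $\emptyset$ if there is none, changes no value. We may thus assume that each buyer either receives a listed package, in which case he is *served*, or receives nothing. An unserved buyer pays zero and has payoff zero.

**Definition 1.** A non-empty coalition *blocks* an outcome for $I\cup J$ if it has an outcome of its own that gives each of its members a strictly higher payoff. An outcome that no coalition blocks is a *core outcome*.

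A coalition of buyers alone has no items, so every blocking coalition contains a seller. The decision problem **Core Welfare** asks, for an exchange and a number $D$, whether some core outcome has welfare at least $D$.

## 3. Complexity Analysis

A small example shows the effect on which the proof rests: a buyer who is already well off cannot be recruited for a deviation that would raise the seller's revenue.

**Example 1.** A seller with zero reservation prices owns items $a$ and $b$. Buyer 1 has budget 2 and bids 10 for $\{a\}$ and 2 for $\{b\}$. Buyer 2 has budget 1 and bids 1 for $\{a\}$. Suppose $a$ is sold to buyer 1 at price 2. The seller can earn more only by selling $a$ to buyer 2 and $b$ to buyer 1. That would reduce the payoff of buyer 1 from 8 to at most 2, so the outcome is in the core.

By choosing whom to serve, the operator thus removes some bids from all possible deviations. This choice will represent the existential quantifier. The search for a profitable packing of the remaining bids will represent the universal one.

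**Theorem 1.** *Core Welfare is $\Sigma_2^p$-complete. In particular, computing a welfare-maximizing core outcome in a combinatorial exchange with budget constraints is $\Sigma_2^p$-hard. Hardness holds even if there is one seller, his reservation prices are zero, all buyers have the same budget, each buyer has at most two bids, and the core is non-empty.*

The proof is in the Appendix.

## 4. Restricted Cases

### 4.1. Auctions with One Seller

Bichler and Waldherr (2018, Section 5.1) list the single-seller case among those that avoid $\Sigma_2^p$-hardness, so Theorem 1 calls for a comment. Their method first maximizes the sum of the capped values $\min\{B_i,v_i(S_i)\}$. It then maximizes welfare among the allocations that attain this maximum.

This yields a core outcome, but not always one of maximum welfare in the core. In Example 1, the capped sum is maximized only by giving $b$ to buyer 1 and $a$ to buyer 2. That allocation has welfare 3, while the core outcome in the example has welfare 10. When welfare is maximized over the entire core, as in their Theorem 2, one seller already gives the full hardness.

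### 4.2. Bidding Languages and Approximation

In our construction, the two packages listed by a buyer always overlap. His valuation is therefore the same whether the bids are read as XOR bids or as OR bids, and hardness holds for both languages. After scaling, all values and budgets are polynomially bounded integers. If large values are allowed, we obtain the following.

**Corollary 1.** *For every fixed integer $c\ge1$, it is $\Sigma_2^p$-hard to compute a core outcome whose welfare is within a factor $2^{(|I|+|K|)^c}$ of the maximum over the core, even under the restrictions of Theorem 1.*

## 5. Conclusions

The hardness of welfare maximization over the core does not depend on competition among sellers or on differences among budgets. It arises as soon as the choice of winners determines which bids remain available to a blocking coalition. Two bids per buyer are enough for this.

## References

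Batziou, E., M. Bichler, M. Fichtl. 2022. Assignment markets with budget constraints. arXiv:2205.06132.

Bichler, M., S. Waldherr. 2018. Competitive equilibria in combinatorial exchanges with financially constrained buyers: Computational hardness and algorithmic solutions. arXiv:1807.08253.

Bichler, M., S. Waldherr. 2022. Core pricing in combinatorial exchanges with financially constrained buyers: Computational hardness and algorithmic solutions. *Operations Research* 70(1) 241–264.

Bikhchandani, S., J. M. Ostroy. 2002. The package assignment model. *Journal of Economic Theory* 107(2) 377–406.

Grosz, A., C. Vanoli. 2026. Stability in combinatorial markets with side payments. arXiv:2607.19098.

Grüne, C., L. Wulf. 2023. Completeness in the polynomial hierarchy for many natural problems in bilevel and robust optimization. arXiv:2311.10540.

Karp, R. M. 1972. Reducibility among combinatorial problems. *Complexity of Computer Computations*. Plenum, 85–103.

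Kawase, Y., A. Iwasaki. 2019. Approximately stable matchings with general constraints. arXiv:1907.04163.

Lehmann, D., L. I. O'Callaghan, Y. Shoham. 2002. Truth revelation in approximately efficient combinatorial auctions. *Journal of the ACM* 49(5) 577–602.

Stockmeyer, L. J. 1976. The polynomial-time hierarchy. *Theoretical Computer Science* 3(1) 1–22.

Wrathall, C. 1976. Complete sets and the polynomial-time hierarchy. *Theoretical Computer Science* 3(1) 23–33.

## Appendix A. Proof of Theorem 1

We reduce from the following problem, which is $\Sigma_2^p$-complete (Stockmeyer 1976, Wrathall 1976).

**QSAT$_2$.** The input is a formula $\varphi(x,y)$ in disjunctive normal form, with variables $x=(x_1,\dots,x_n)$ and $y=(y_1,\dots,y_m)$. Decide whether $\exists x\,\forall y\ \varphi(x,y)$ holds.

We may assume that $n\ge1$ and that $\varphi$ has at least one term.

### A.1. Membership in $\Sigma_2^p$

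This part is independent of the hardness proof. We show that being blocked is an NP property and that payments of polynomial length suffice. One can then guess an outcome of welfare at least $D$ and test its stability with an NP oracle.

Let $\pi$ be the payoff vector of an outcome. An allocation $(S',Z')$ for a coalition $C$ admits blocking payments if and only if

$$
v_i(S_i')>\pi_i\quad\text{for all } i\in C\cap I, \tag{2}
$$

$$
\sum_{i\in C\cap I}\min\{B_i,\ v_i(S'_i)-\pi_i\}>\sum_{j\in C\cap J}\bigl(\pi_j+v_j(Z'_j)\bigr). \tag{3}
$$

These conditions are necessary. In a blocking outcome, each buyer pays a non-negative amount that is at most $B_i$ and less than $v_i(S_i')-\pi_i$. Each seller, of whom there is at least one, receives more than $\pi_j+v_j(Z_j')$.

They are also sufficient. By (3), $C$ contains a buyer, and by (2) it then contains a seller. Charge each buyer $1-\varepsilon$ times his term in (3), with $\varepsilon>0$ small enough that the total still exceeds the right-hand side. Pay each seller his term plus an equal share of the excess. This blocks the outcome. Hence $(C,S',Z')$ is a certificate of blocking that can be checked in polynomial time.

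Now fix a core outcome and keep its allocation. For each triple $(C,S',Z')$, record one weak inequality that the outcome satisfies:

- If (2) fails for some buyer $i$, record $\pi_i\ge v_i(S_i')$.
- Otherwise record the negation of (3), with each minimum replaced by a term that attains it at this outcome.

Any payoff vector satisfying the recorded inequality violates (2) or (3). Together with (1), the recorded inequalities therefore define a non-empty polytope of payment vectors, all of which give core outcomes of the same welfare. Each inequality has coefficients in $\{0,\pm1\}$ and a right-hand side of polynomial length. By Cramer's rule, a vertex of the polytope has polynomial length. $\square$

### A.2. Idea of the Transformation

The seller can sell either $n$ *premium* packages or some *ordinary* packages, but never both kinds. Premium packages create high welfare, yet budgets cap their revenue at $M-1$, where $M$ is the number of clauses in a formula equivalent to $\neg\varphi$. Ordinary packages earn at most 1 each, and $M$ of them fit together exactly when they describe a satisfying assignment of that formula.

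Two buyers, standing for $x_k$ and $\bar x_k$, compete for the $k$-th premium package. The winner is too well off to accept an ordinary package. Only the loser can join a blocking coalition, and this fixes the value of $x_k$. The coalition remains free to choose $y$.

### A.3. Transformation

Write $\neg\varphi$ in conjunctive normal form by De Morgan's laws, and append the clauses $(x_k\vee\bar x_k)$ for $k=1,\dots,n$. The resulting formula $\psi$ is equivalent to $\neg\varphi$ and has $M\ge n+1$ clauses. Fix an integer $W>M$.

**Buyers.** There is one buyer for each occurrence of a literal in $\psi$. The two buyers of the appended clause $(x_k\vee \bar x_k)$ form *pair $k$*. Two distinct buyers *clash* if they belong to the same clause or their literals are complementary.

**Items.** A single seller with zero reservation prices owns one item $\{i,i'\}$ for every two clashing buyers $i,i'$. He also owns one item $(i,k)$ for every buyer $i$ and every $k\le n$. Define the *ordinary* packages $A_i$ and the *premium* packages $P_k$ by

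$$
A_i=\bigl\{\{i,i'\}: i' \text{ clashes with } i\bigr\}\cup\{(i,k):k\le n\},\qquad P_k=\{(i,k):i\in I\}.
$$

Two ordinary packages overlap exactly when their buyers clash. The premium packages are pairwise disjoint, and each of them shares exactly one item with each ordinary package.

**Bids and budgets.** Every buyer $i$ bids 1 for $A_i$. Both members of pair $k$ also bid $W$ for $P_k$. Every buyer has the budget

$$
B=\frac{M-1}{n}.
$$

Note that $B\ge 1$ and $W-B>1$. The market can be built in polynomial time.

### A.4. Reduction

A *selection* is a set of $M$ buyers no two of whom clash. It contains exactly one buyer from each clause. It *agrees with* an assignment $x$ if its member in each pair is the literal that $x$ makes true.

**Lemma 1.** *For each $x$, some $y$ satisfies $\psi(x,y)$ if and only if some selection agrees with $x$.*

*Proof.* If $(x,y)$ satisfies $\psi$, take one true occurrence from each clause. This is a selection that agrees with $x$. Conversely, a selection contains no complementary literals, so some assignment makes all its literals true and hence satisfies $\psi$. If the selection agrees with $x$, this assignment extends $x$. $\square$

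**Lemma 2.** *Consider an outcome for any coalition that contains the seller.*

*(a) If a premium package is sold, then only members of pairs are served, at most one per pair, and the revenue is at most $M-1$.*

*(b) Otherwise, welfare and revenue are at most $M$. If the revenue exceeds $M-1$, the served buyers form a selection.*

*Proof.* In (a), no ordinary package is sold, since each overlaps every premium package. So at most one member of each pair and nobody else is served, and the revenue is at most $nB=M-1$. In (b), no two served buyers clash, so there are at most $M$ of them. Each has value 1 and pays at most 1, so a revenue above $M-1$ requires exactly $M$. $\square$

**Theorem 2.** *If $\exists x\,\forall y\ \varphi(x,y)$ is true, some core outcome has welfare $nW$. If it is false, every core outcome has welfare at most $M$.*

*Proof.* Suppose it is true, and fix $x$ such that no $y$ satisfies $\psi(x,y)$. For each $k$, sell $P_k$ at price $B$ to the member of pair $k$ whose literal is *false* under $x$. The welfare is $nW$, the seller earns $M-1$, and each of these winners has payoff $W-B>1$.

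A blocking coalition must contain the seller and pay him more than $M-1$. By Lemma 2, the buyers it serves form a selection and receive ordinary packages. Their payoffs are at most 1, so none of them is a current winner. The selection therefore agrees with $x$, which contradicts Lemma 1. Hence the outcome is in the core.

Now suppose it is false, and take any outcome of welfare greater than $M$. By Lemma 2, a premium package is sold, the seller earns at most $M-1$, and each pair has an unserved member. Choose one unserved member from each pair, and let $x$ make their literals true. Some $y$ satisfies $\psi(x,y)$, so by Lemma 1 some selection agrees with $x$.

Every member of this selection is unserved: those in pairs by the choice of $x$, and the others by Lemma 2(a). So they all have payoff zero. Let each member $i$ buy $A_i$ at price $1-\frac1{2M}$. These packages are disjoint and the price is within budget. Each of the $M$ buyers gains $\frac1{2M}$, and the seller earns $M-\frac12>M-1$. Hence the outcome is blocked. $\square$

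*Proof of Theorem 1.* Membership was shown in A.1. With $W=D=M+1$, Theorem 2 is a polynomial reduction from QSAT$_2$ to Core Welfare. The welfare of a welfare-maximizing core outcome reveals the answer, so computing such an outcome is hard as well.

It remains to check that the core is non-empty when the QSAT$_2$ instance is false. In that case a selection exists by Lemma 1. Selling its packages at price 1 gives the seller revenue $M$. By Lemma 2 no coalition can pay him more, so this is a core outcome. $\square$

*Proof of Corollary 1.* The number $\rho=2^{(|I|+|K|)^c}$ does not depend on $W$ and has polynomial length. Take $W=\rho M+1$. By Theorem 2, a core outcome within a factor $\rho$ of the maximum has welfare greater than $M$ exactly when the QSAT$_2$ instance is true. $\square$
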